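\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Associative pseudo-algebras of finite type]
{Associative pseudo-algebras of finite type over an arbitrary Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe simple and semisimple associative pseudo-algebras of finite type
over an arbitrary Hopf algebra $H$, over any field, in terms of
finite-dimensional $H$-comodule algebras. We give a necessary and sufficient
condition on $H$ for the semisimple ones to be direct sums of simple ones.
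It may fail, but it holds if $H$ is weakly finite (e.g., Noetherian or
commutative), pointed, or cocommutative. In these cases the simple
pseudo-algebras are classified up to isomorphism by pairs, consisting of an
$H$-simple comodule algebra and a module, up to Morita equivalence.
Kolesnikov's classification of graded conformal algebras over the affine line
is extended to all connected unipotent groups in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Pseudo-algebras over a Hopf algebra $H$ were introduced in \cite{BDK}.
They include ordinary algebras ($H=\Bbbk$), the conformal algebras of
\cite{Kac} ($H=\Bbbk[T]$), and conformal algebras over a linear algebraic
group $G$ in the sense of \cite{KolIrr} ($H=\Bbbk[G]$). A pseudo-algebra is
called \emph{finite} if its underlying $H$-module is finitely generated.
A basic problem is to find the counterpart of the Wedderburn theorems for
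finite associative pseudo-algebras.

Solutions are known for particular $H$. Over an algebraically closed field of
characteristic zero, a finite semisimple associative conformal algebra is a
direct sum of current algebras over matrix algebras. This follows from the Lie
theory of \cite{DK}, which was carried over to a large class of cocommutative
Hopf algebras in \cite{BDK}. Group algebras of torsion-free groups were treated
by Gubarev \cite{Gub}. Retakh \cite{Ret} described semisimple pseudo-algebras
over enveloping algebras assuming the existence of an identity.
Kolesnikov \cite{Kol} settled a non-cocommutative case: $H=\Bbbk[G]$, where the
identity component of $G$ is the affine line and $\mathrm{char}\,\Bbbk=0$.
More generally, he proved that a finite simple graded associative conformal
algebra is the current algebra of a finite-dimensional graded simple algebra,
and that the semisimple ones are direct sums of these.

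Our purpose is to remove the restrictions on $H$ and on the field.
The place of graded algebras is taken by $H$-comodule algebras.
To a finite-dimensional comodule algebra $A$ and an element $p\in A$ we attach
a finite pseudo-algebra $\Diff(A,p)$. The main result,
Theorem~\ref{thm:Main}, says that \emph{for every Hopf algebra $H$ the finite
simple associative pseudo-algebras are exactly the $\Diff(A,p)$ with $A$
$H$-simple and $p\ne0$, and the semisimple ones are exactly the $\Diff(A,p)$
with $A$ $H$-semiprime}. Even bijectivity of the antipode is not required.

The decomposition into simple summands behaves differently. It holds for all
finite semisimple pseudo-algebras if and only if every finite-dimensional
$H$-simple comodule algebra has an identity (Theorem~\ref{thm:Criterion}).
We deduce from a theorem of Skryabin \cite{Sk25} that this fails for some $H$,
and we prove that it is true for weakly finite, pointed, and cocommutative $H$.
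For these Hopf algebras the finite simple pseudo-algebras are the algebras
$\Hom_A(V,V\otimes H)$, where $A$ is $H$-simple and $V$ is an $A$-module, and
the pair $(A,V)$ is unique up to Morita equivalence (Theorem~\ref{thm:Pairs}).
The last section is devoted to cases in which only current algebras occur. There
we extend the theorem of \cite{Kol}, with an arbitrary grading group, to
connected unipotent groups in any characteristic.

The proofs use neither Lie theory nor the earlier classifications.
We embed a pseudo-algebra into a current algebra by means of its dual
coalgebra, and then read off the comodule algebra from this embedding.
For weakly finite $H$ we also use an argument of Skryabin \cite{Sk07}.

\section{Preliminaries in pseudo-algebras and comodule algebras}

Let $\Bbbk$ be a field and let $H$ be a Hopf algebra over $\Bbbk$ with
coproduct $\Delta(h)=h_1\otimes h_2$, counit $\varepsilon$, and antipode $S$.
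Our reference for Hopf algebras is \cite{Mo}.

\begin{defn}[\cite{BDK}]
A \emph{pseudo-algebra} is a left $H$-module $C$ with an $(H\otimes H)$-linear
map $*:C\otimes C\to (H\otimes H)\otimes_H C$. It is \emph{associative} if
$(a*b)*c=a*(b*c)$ in $H^{\otimes3}\otimes_HC$, where for $t\in H\otimes H$
\[
\begin{gathered}
(t\otimes_Ha)*b=(t\otimes1)(\Delta\otimes\id)(a*b),\\
a*(t\otimes_Hb)=(1\otimes t)(\id\otimes\Delta)(a*b).
\end{gathered}
\]
\end{defn}

All pseudo-algebras below are associative. The map
$h\otimes c\mapsto(h\otimes1)\otimes_Hc$ is a bijection
$H\otimes C\to(H\otimes H)\otimes_HC$ with inverse
$(f\otimes g)\otimes_Hc\mapsto fS(g_1)\otimes g_2c$. So we may write
$a*b=\sum_i(h_i\otimes1)\otimes_Hc_i$ with linearly independent $h_i$.
The elements of the span of the $c_i$ are called the \emph{coefficients} of $a*b$.

For $H$-submodules $X,Y\subseteq C$, let $X\cdot Y$ be the least submodule $Z$
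such that $X*Y\subseteq(H\otimes H)\otimes_HZ$. It is generated by the
coefficients of the products of generators of $X$ and $Y$.
Coefficients of triple products are defined likewise by
$H^{\otimes3}\otimes_HC\simeq H\otimes H\otimes C$. Since
$f\otimes g\mapsto fg_1\otimes g_2$ is bijective, both $(X\cdot Y)\cdot Z$ and
$X\cdot(Y\cdot Z)$ are generated by the coefficients of all $x*y*z$. Thus the
product of submodules is associative. Subalgebras and ideals are defined by
means of this product. We call $C$ \emph{simple} if $C\cdot C\ne0$ and $0$, $C$
are the only ideals, and \emph{semisimple} if $I\cdot I\ne0$ for every ideal
$I\ne0$. The latter means that there are no nonzero nilpotent ideals.

Comodules are right $H$-comodules, with coaction $\delta(m)=m_0\otimes m_1$.
The subcomodule generated by a subspace $X$ is denoted by $\gen X$. It is the
least subspace $Y$ such that $\delta(X)\subseteq Y\otimes H$, and it is
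finite-dimensional if $X$ is. Since $m\otimes1=\delta(m_0)(1\otimes S(m_1))$,
every comodule $M$ satisfies
\begin{equation}\label{eq:Span}
\delta(M)(1\otimes H)=M\otimes H .
\end{equation}

\begin{lem}\label{lem:Gen}
Let $M\otimes U\to N$, $m\otimes v\mapsto mv$, be a homomorphism of comodules.
Then $\gen XU=\gen{XU}$ for every subspace $X\subseteq M$.
\end{lem}

\begin{proof}
The space $\gen XU$ is a subcomodule containing $XU$. The other inclusion
follows from $m_0v\otimes m_1=\delta(mv_0)(1\otimes S(v_1))$.
\end{proof}

A \emph{comodule algebra} is an associative algebra $A$, possibly without an
identity, which is a comodule such that $\delta(ab)=\delta(a)\delta(b)$.
We write $A^\#=A\oplus\Bbbk1$, where $\delta(1)=1\otimes1$.
An ideal or subalgebra is \emph{costable} if it is a subcomodule.
The algebra $A$ is \emph{$H$-simple} if $A^2\ne0$ and its only costable ideals
are $0$ and $A$. It is \emph{$H$-semiprime} if it has no nonzero nilpotent
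costable ideals. Both properties pass to $M_n(A)$ with the entrywise coaction.

\begin{lem}\label{lem:Basic}
Let $A$ be a comodule algebra.
\begin{itemize}
\item[(i)] If $A$ has an identity $e$ then $\delta(e)=e\otimes1$.
\item[(ii)] If $A$ is $H$-semiprime then every minimal nonzero costable ideal
of $A$ is $H$-simple.
\item[(iii)] If $A$ is $H$-simple then $aA=0$ implies $a=0$. If, in addition,
$A$ has no identity, then every nonzero costable ideal of $A^\#$ contains~$A$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{eq:Span}, $\delta(e)$ is a left identity of $A\otimes H$.

(ii) Such an ideal $J$ satisfies $J^2=J$. If $K\neq0$ is a costable ideal of $J$
then $A^\#KA^\#=J$, so $J=J^3\subseteq JKJ\subseteq K$.

(iii) By Lemma~\ref{lem:Gen}, $\{a\mid aA=0\}$ is a proper costable ideal.
If a nonzero costable ideal $J$ of $A^\#$ does not contain $A$ then
$A^\#=A\oplus J$, and $A\simeq A^\#/J$ has an identity.
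\end{proof}

Let $W$ be a finite-dimensional comodule. Regard its coaction as an element
$u\in\End W\otimes H$. Then $u$ is invertible, $u^{-1}=(\id\otimes S)u$, and
$(\id\otimes\Delta)u=u_{12}u_{13}$ in the usual leg notation. The rule
\begin{equation}\label{eq:Adjoint}
\delta(b)=u(b\otimes1)u^{-1},\quad\text{i.e.,}\quad
b_0(w)\otimes b_1=\delta(bw_0)(1\otimes S(w_1)),
\end{equation}
makes $\End W$ a comodule algebra, and the evaluation $\End W\otimes W\to W$ is
a homomorphism of comodules.

Modules over a unital algebra are assumed to be unital.
A \emph{Hopf module} over a unital comodule algebra $A$ is a right $A$-module
and a comodule $W$ such that $\delta(wa)=\delta(w)\delta(a)$.
If $\dim W<\infty$, substituting $wa$ for $w$ in \eqref{eq:Adjoint} shows that
$\End_AW$ is a costable subalgebra of $\End W$. For $W=A$ we get
$\End_AA\simeq A$ as comodule algebras. If $\dim A<\infty$, the dual of any
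costable left ideal $L$ of $A$ is a Hopf module by the rules
\begin{equation}\label{eq:Dual}
(\phi a)(b)=\phi(ab),\qquad \phi_0(b)\phi_1=\phi(b_0)S(b_1),
\qquad \phi\in L^*,\ a\in A,\ b\in L .
\end{equation}

\section{Pseudo-algebras associated with comodule algebras}

For a linear space $X$ we let $H$ act on $X\otimes H$ by left multiplication,
and we identify $(H\otimes H)\otimes_H(X\otimes H)$ with $X\otimes H\otimes H$
via $(f\otimes g)\otimes_H(x\otimes h)\mapsto x\otimes fh_1\otimes gh_2$.
Inside products we abbreviate $x\otimes1$ to $x$. An $H$-linear map defined on
$C$ is extended to $H^{\otimes n}\otimes_HC$ without change of notation.

\begin{exmp}[cf. \cite{Ret}]
For a comodule algebra $A$, let $\Diff A$ be the module $A\otimes H$ with the product
\[
x*y=x_{12}(\delta\otimes\id)(y),\quad\text{i.e.,}\quad
(a\otimes f)*(b\otimes g)=ab_0\otimes fb_1\otimes g .
\]
It is associative: both triple products of $a\otimes1$, $b\otimes1$, $c\otimes1$
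equal $ab_0c_0\otimes b_1c_1\otimes c_2\otimes1$.
If the coaction is trivial, this is the \emph{current algebra} $\Cur A$.
\end{exmp}

\begin{exmp}
Let $V$ be a finite-dimensional space. Then $\Cur\End V=\Hom(V,V\otimes H)$,
with $x*y=x_{12}y_{13}=(x\otimes\id)\circ y$. Suppose $V$ is a right module over a unital
comodule algebra $A$; no coaction on $V$ is given. Then $V\otimes H$ is a Hopf
module with $(v\otimes h)a=va_0\otimes ha_1$ and coaction $\id\otimes\Delta$. Put
\[
\Cur_AV=\Hom_A(V,V\otimes H).
\]
This is a subalgebra of $\Cur\End V$. Indeed, for $x,y\in\Cur_AV$ the map
$x*y:V\to V\otimes H\otimes H$ is $A$-linear. The decomposition of
$V\otimes H\otimes H$ into copies of $V\otimes H$ that defines coefficients is
$A$-linear too, so the coefficients of $x*y$ lie in $\Cur_AV$.
\end{exmp}

The next construction imitates Meyberg's local algebra of a ring at an element
\cite{Mey}. For $p\in A$, the maps $x\mapsto px$ and $x\mapsto x\delta(p)$ on
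$\Diff A$ are $H$-linear, and
\[
(px)*y=p(x*y),\quad (x\delta(p))*y=x*(py),\quad x*(y\delta(p))=(x*y)\delta(p).
\]

\begin{defn}
Put $[x]=px\delta(p)$ for $x\in\Diff A$. The pseudo-algebra $\Diff(A,p)$ is the
$H$-module $p(A\otimes H)\delta(p)$ with the product $[x]\star[y]=[x*py]$.
\end{defn}

The product is well defined because $[x*py]=(px)*[y]=[x]*(y\delta(p))$.
It is associative because, with either bracketing,
\begin{equation}\label{eq:Triple}
[x]\star[w]\star[y]=[x*pw*py]=[x*[w]*y].
\end{equation}
If $\dim A<\infty$ then $\Diff(A,p)$ is finite.

\begin{lem}\label{lem:Ideals}
Let $D=\Diff A$. For subspaces $X,Y\subseteq A$ we have
$(X\otimes H)\cdot(Y\otimes H)=X\gen Y\otimes H$. If $z\in D$ and $Z$ is the
least subspace of $A$ with $z\in Z\otimes H$, then
$D\cdot Hz\cdot D=A\gen ZA\otimes H$.
\end{lem}

\begin{proof}
We have $(a\otimes f)*(b\otimes1)=(fb_1\otimes1)\otimes_H(ab_0\otimes1)$.
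This gives the first claim. It also shows that $Hz\cdot D=Y\otimes H$, where $Y$
is the least subspace with $z\delta(A)\subseteq Y\otimes H$. By \eqref{eq:Span},
$Y=ZA$. Now apply the first claim and Lemma~\ref{lem:Gen}.
\end{proof}

\begin{prop}\label{prop:Construction}
If $A$ is $H$-semiprime then $\Diff(A,p)$ is semisimple.
If $A$ is $H$-simple and $p\ne0$ then $\Diff(A,p)$ is simple.
\end{prop}

\begin{proof}
Let $A$ be $H$-semiprime and put $L=A^\#\gen pA^\#$. If $K$ is a costable ideal
and $[K\otimes H]=0$ then $pK\gen p=0$. By Lemma~\ref{lem:Gen},
\begin{equation}\label{eq:Zero}
[K\otimes H]=0\quad\text{implies}\quad LKL=0 .
\end{equation}
Taking $K=A$, we see that $\Diff(A,p)\ne0$ whenever $p\ne0$.

Let $I$ be an ideal of $\Diff(A,p)$ and let $0\ne z\in I$. With $Z$ as in
Lemma~\ref{lem:Ideals}, put $J=A\gen ZA$ and $J'=A^\#\gen ZA^\#$. Then
$0\ne J'\subseteq L$ and $J'^3\subseteq J$. By \eqref{eq:Triple} and
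Lemma~\ref{lem:Ideals}, $I$ contains $[J\otimes H]$. Hence the square of $I$
contains
\[
[(J\otimes H)\cdot(pJ\otimes H)]=[J\gen pJ\otimes H]=[JLJ\otimes H].
\]
If this were zero, \eqref{eq:Zero} would give $J'^9\subseteq LJLJL=0$.
So $\Diff(A,p)$ is semisimple. If $A$ is $H$-simple then $J=J'=A$, and
$I=\Diff(A,p)$.
\end{proof}

\section{Finite pseudo-algebras over an arbitrary Hopf algebra}

We now prove that Proposition~\ref{prop:Construction} produces all finite
simple and semisimple pseudo-algebras. The first step uses the dual coalgebra;
for Lie pseudo-algebras such a duality was studied in \cite{BL}.

\begin{prop}\label{prop:Embedding}
A finite semisimple pseudo-algebra $C$ embeds into $\Cur\End V$ for some
finite-dimensional space~$V$.
\end{prop}

\begin{proof}
Put $C^\vee=\Hom_H(C,H)$. As $C$ is finitely generated,
\begin{equation}\label{eq:Finite}
\Hom_H(C,H\otimes X)=C^\vee\otimes X
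\end{equation}
for every linear space $X$. By iteration,
$\Hom_{H^{\otimes n}}(C^{\otimes n},H^{\otimes n})=(C^\vee)^{\otimes n}$.
For $\phi\in C^\vee$, the map
$a\otimes b\mapsto\phi(a*b)\in(H\otimes H)\otimes_HH=H\otimes H$ is therefore
an element of $C^\vee\otimes C^\vee$. This defines a coproduct on $C^\vee$,
which is coassociative since $C$ is associative. By the finiteness theorem for
coalgebras \cite[5.1.1]{Mo}, applied after adjoining a counit, each finite
subset of $C^\vee$ lies in a finite-dimensional subcoalgebra.

Let $a_1,\dots,a_r$ generate $C$. By \eqref{eq:Finite} with $X=C$, there are
finitely many $\phi_{kj}\in C^\vee$ and $c_{kj}\in C$ such that
\[
a*a_k=\sum_j(\phi_{kj}(a)\otimes1)\otimes_Hc_{kj}\quad\text{for all }a\in C .
\]
Choose a finite-dimensional subcoalgebra $F$ containing all $\phi_{kj}$, and
dual bases $\psi_i\in F$, $\psi^i\in F^*$. By the definition of the coproduct,
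$a\mapsto\sum_i\psi^i\otimes\psi_i(a)$ is a homomorphism $C\to\Cur F^*$.
Its kernel $K$ satisfies $K\cdot C=0$, so $K=0$.
It remains to embed the algebra $F^*$ into a matrix algebra.
\end{proof}

Let $V$ be a space and $W$ a comodule, both finite-dimensional, and let $u$ be
as in \eqref{eq:Adjoint}. Given $q\in\Hom(W,V)$ and $y\in\Hom(V,W)$, we have an
$H$-linear map $z\mapsto qzuy$ from $\Diff\End W$ to $\Cur\End V$. Since
$u_{12}t_{13}=(\delta\otimes\id)(t)u_{12}$ for $t\in\End W\otimes H$, and
$u_{12}u_{13}=(\id\otimes\Delta)u$, these maps satisfy
\begin{equation}\label{eq:Product}
(qzuy)*(q'z'uy')=q\,(z*yq'z')\,uy' .
\end{equation}
In particular, for $b,b'\in\End W$ the coefficients of $(qbuy)*(q'b'uy')$ form
the space $qb\gen{yq'b'}uy'$.

\begin{prop}\label{prop:Realization}
Let $A$ be a unital comodule algebra (the case $A=\Bbbk$ is allowed), $V$ a
finite-dimensional right $A$-module, and $C\neq0$ a finite subalgebra of
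$\Cur_AV$. Then there exist a finite-dimensional Hopf module $W$ and subspaces
$P\subseteq\Hom_A(V,W)$, $Q\subseteq\Hom_A(W,V)$ such that:
\begin{itemize}
\item[(i)] $C$ is generated over $H$ by $QuP$, and $W=\gen{PV}$;
\item[(ii)] $\gen{PQ}$ and $B=\gen{PQ}+\Bbbk\,\id_W$ are costable subalgebras
of $\End_AW$, and $QB=Q$;
\item[(iii)] for every nonzero costable ideal $J$ of $B$, the $H$-module $C_J$
generated by $QJuP$ is a nonzero ideal of $C$; moreover,
$C_J\cdot C_{J'}\subseteq C_{JJ'}$.
\end{itemize}
In particular, if $C$ is semisimple then $B$ is $H$-semiprime.
\end{prop}

\begin{proof}
Let $x_1,\dots,x_r$ generate $C$, and put
$W=\gen{\sum_kx_k(V)}\subseteq V\otimes H$. This is a Hopf submodule by
Lemma~\ref{lem:Gen}. The map $\bar q=(\id\otimes\varepsilon)|_W$ is $A$-linear,
and $(\bar q\otimes\id)\delta$ is the inclusion $W\subseteq V\otimes H$.
Hence $\bar q$ annihilates no nonzero subcomodule, and $\bar qux_k=x_k$,
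where on the left $x_k$ is viewed as a map $V\to W$. Put
\[
P=\{y\in\Hom_A(V,W)\mid \bar quy\in C\},\quad
Q=\{q\in\Hom_A(W,V)\mid quP\subseteq C\}.
\]
Then $x_k\in P$ and $\bar q\in Q$, which proves (i).

For $q,q'\in Q$ and $y,y'\in P$, the coefficients of $(quy)*(q'uy')$ belong to
$C$. By \eqref{eq:Product}, this means that $q\gen{yq'}uy'\subseteq C$.
As $\End_AW$ is costable, we obtain $Q\gen{PQ}\subseteq Q$. Lemma~\ref{lem:Gen}
now gives $\gen{PQ}\gen{PQ}=\gen{PQ\gen{PQ}}\subseteq\gen{PQ}$. This proves (ii).

Formula \eqref{eq:Product} shows that $C_J\cdot C_{J'}\subseteq C_{JJ'}$.
Since $C_B=C$, every $C_J$ is an ideal. If $C_J=0$ then $QJ$ annihilates
$\gen{PV}=W$. So $\bar q$ annihilates the subcomodule $JW$, and $J=0$.
\end{proof}

\begin{thm}\label{thm:Main}
Let $H$ be any Hopf algebra over any field, and let $C$ be an associative
pseudo-algebra over $H$.
\begin{itemize}
\item[(i)] $C$ is finite and simple if and only if $C\simeq\Diff(A,p)$ for a
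finite-dimensional $H$-simple comodule algebra $A$ and some $0\ne p\in A$.
\item[(ii)] $C$ is finite and semisimple if and only if $C\simeq\Diff(A,p)$ for
a finite-dimensional $H$-semiprime comodule algebra $A$ and some $p\in A$.
\end{itemize}
\end{thm}

\begin{proof}
The conditions are sufficient by Proposition~\ref{prop:Construction}.
Let $C\ne0$ be finite and semisimple. Embed it into $\Cur\End V=\Cur_\Bbbk V$
by Proposition~\ref{prop:Embedding}, and take $W$, $P$, $Q$, $B$ from
Proposition~\ref{prop:Realization}. If $C$ is simple, let $J$ be a minimal
nonzero costable ideal of $B$; it is $H$-simple by Lemma~\ref{lem:Basic}(ii).
Otherwise put $J=B$. In both cases $J$ is $H$-semiprime, $J^2=J$, and $C_J=C$.

Choose spanning families $y^1,\dots,y^n$ of $P$ and $q^1,\dots,q^n$ of $QJ$.
They form a column $y:V\to W^n$ and a row $q:W^n\to V$. Put
\[
A=M_n(J)\subseteq\End W^n,\qquad p=yq\in A,
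\]
and let $u$ now denote the coaction of $W^n$. The image of the map
$\pi:\Diff A\to\Cur\End V$, $\pi(z)=qzuy$, is $C_{J^2}=C$. By
\eqref{eq:Product} and \eqref{eq:Adjoint},
\[
\pi(z)*\pi(z')=\pi(z*pz'),\qquad y\,\pi(z)\,qu^{-1}=pz\delta(p)=[z].
\]
Therefore $c\mapsto ycqu^{-1}$ is a surjective homomorphism $C\to\Diff(A,p)$.
Its kernel is $K=\{c\in C\mid ycq=0\}$. Every element of $C$ has $q$ as a left
factor and $y$ as a right factor, so $c'*c*c''=c'_{12}c_{13}c''_{14}=0$ for
$c\in K$ and $c',c''\in C$. Thus $K$ is nilpotent, and $K=0$.
Finally, $p\ne0$ since $C\ne0$.
\end{proof}

\section{Direct sums and isomorphisms}

Consider two conditions on the Hopf algebra $H$.
\begin{itemize}
\item[(U)] Every finite-dimensional $H$-simple comodule algebra has an identity.
\item[(P)] Over every unital finite-dimensional $H$-simple comodule algebra,
all finite-dimensional Hopf modules are projective modules.
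\end{itemize}

\begin{thm}\label{thm:Criterion}
Every finite semisimple associative pseudo-algebra over $H$ is a direct sum of
simple ones if and only if $H$ satisfies {\rm(U)}.
\end{thm}

\begin{proof}
Assume (U), and let $A\neq 0$ be finite-dimensional and $H$-semiprime.
By Lemma~\ref{lem:Basic}, a minimal nonzero costable ideal $J$ of $A$ has an
identity $e$, and $\delta(e)=e\otimes1$. Hence $A=J\oplus A(1-e)$ is a direct
sum of costable ideals. By induction, $A=\bigoplus_iA_i$ with $H$-simple $A_i$.
If $p=\sum_ip^i$, $p^i\in A_i$, then $\Diff(A,p)=\bigoplus_i\Diff(A_i,p^i)$.
Now apply Theorem~\ref{thm:Main}.

Conversely, let $A$ be finite-dimensional and $H$-simple, without an identity.
By Lemmas~\ref{lem:Ideals} and~\ref{lem:Basic}(iii), every nonzero ideal of
$\Diff A^\#$ contains the proper ideal $\Diff A$, whose square is nonzero.
So $\Diff A^\#$ is semisimple and directly indecomposable, but not simple.
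\end{proof}

\begin{cor}\label{cor:Failure}
There exist a Hopf algebra $H$ with bijective antipode and a semisimple
associative pseudo-algebra, free of finite rank over $H$, which is not a direct
sum of simple ones.
\end{cor}

\begin{proof}
We use the following result of Skryabin \cite[Theorem~0.1 and Lemma~1.2]{Sk25},
which is not needed elsewhere: any non-semisimple finite-dimensional Hopf algebra
$K$ is a Hopf subalgebra of a Hopf algebra $H$ with bijective antipode that is
neither left nor right flat over $K$.

The comodule algebra $K$ is $H$-simple and Frobenius \cite[1.9.4, 2.1.3]{Mo}.
Since $H$ is a directed union of finite-dimensional Hopf modules over $K$, one
of them, say $M$, is not projective. Put $N=K\oplus M$ and $E=\End_KN$, and let
$e\in E$ be the projection onto $K$. Then $\delta(e)=e\otimes1$ and $eEe\simeq K$.

The module $N$ is both a quotient and a submodule of a free module, so
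$eEbEe\ne0$ for all $0\ne b\in E$. Therefore every nonzero costable ideal $J$ of
$E$ satisfies $eJe=eEe$ and contains $EeE$. Also $EeE\ne E$, as $\id_N$ does
not factor through a free module. By Lemma~\ref{lem:Ideals}, every nonzero
ideal of $\Diff E$ contains the proper ideal $\Diff(EeE)$, whose square is
nonzero. Thus $\Diff E$ is the required algebra.
\end{proof}

A ring is \emph{weakly finite} if $XY=1$ implies $YX=1$ for square matrices
over it. One-sided Noetherian, commutative, and residually finite-dimensional
algebras are weakly finite. In the next statement, property (P) for weakly
finite $H$ is due to Skryabin \cite[Theorem~3.5]{Sk07}. We reproduce his
argument, since we also need it for $A^\#$. For pointed $H$, compare the
freeness theorems in \cite{Rad,Nak}.

\begin{prop}\label{prop:Classes}
If $H$ is weakly finite, pointed, or cocommutative, then $H$ satisfies
{\rm(U)} and {\rm(P)}.
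\end{prop}

\begin{proof}
Let $A$ be a finite-dimensional $H$-simple comodule algebra.

\emph{Case 1: $H$ is weakly finite.}
Let $M\ne0$ be a finite-dimensional Hopf module over a finite-dimensional unital
comodule algebra $B$. Choose a maximal ideal $\mathfrak m$ of $B$ for which
$r(\mathfrak m)=\dim(M/M\mathfrak m)/\dim(B/\mathfrak m)$ is largest. We claim
that if $\mathfrak m$ contains no nonzero costable ideals, then $M^t$ is free
for some $t>0$.

Replacing $M$ with a power, assume that $n=r(\mathfrak m)$ is an integer. By the
choice of $\mathfrak m$ and the Nakayama Lemma, $M$ has $n$ generators
$e_1,\dots,e_n$, and they form a basis modulo $\mathfrak m$. Let $I$ be the
ideal generated by the coefficients of all relations $\sum_ie_ib^i=0$. Then
$I\subseteq\mathfrak m$, and $M/MI$ is free of rank $n$ over $B/I$.
By \eqref{eq:Span}, the elements $\delta(e_i)$ generate the free module
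$(M/MI)\otimes H$ over $(B/I)\otimes H$. This ring is weakly finite, being a
subring of a matrix ring over $H$, so these generators form a basis.
Applying $\delta$ to a relation, we get $\delta(b^i)\in I\otimes H$.
So $I$ is costable, $I=0$, and the claim follows.

For unital $A$, the claim with $B=A$ gives (P). Suppose $A$ has no identity, and
take $B=A^\#$, $M=A$. The maximal ideal $A$ of $B$ has $r(A)=0$, so
$\mathfrak m\ne A$. By Lemma~\ref{lem:Basic}(iii) the claim applies, and $M^t$
is free. This contradicts $r(A)=0$.

\emph{Case 2: $H$ is pointed.}
We consider finite-dimensional Hopf modules over $A^\#$. Let $N$ be a minimal
nonzero costable right ideal of $A$. Then $A^\#N=A$, whence $AN=A$.
Let $M$ be a simple Hopf module with $MA\ne0$. Then $MN\ne0$, and
$M'=\{m\in M\mid mN=0\}$ is a proper subcomodule by Lemma~\ref{lem:Gen}.
Choose $m\in M$ spanning a one-dimensional subcomodule of $M/M'$. There is a
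group-like element $g$ such that $\delta(mn)=mn_0\otimes gn_1$ for all $n\in N$.
The kernel and the image of $n\mapsto mn$ are thus Hopf submodules, so this map
is an isomorphism of $A^\#$-modules $N\to M$.

For $M=N$ we obtain $m\in N$ with $mN=N$. There is an idempotent
$f\in m\Bbbk[m]\subseteq N$ with $fm^k=m^k$ for some $k$. So $N=m^kN=fA^\#$ is
projective. Hence a Hopf module with no composition factor annihilated by $A$
is isomorphic, as a module, to a power of $N$. This proves (P).

The Hopf module $A=AN$ is a quotient of $A\otimes N$, and a complete flag of
subcomodules in $A$ filters $A\otimes N$ by simple Hopf modules not annihilated
by $A$. So $A\simeq N^t$ is a projective right $A^\#$-module. The antipode is
bijective \cite[5.2.11]{Mo}, so we may apply this fact and
Lemma~\ref{lem:Basic}(iii) to $A^{\mathrm{op}}$ over $H^{\mathrm{op}}$. Thus $A$
is a projective left $A^\#$-module, and $Aa=0$ implies $a=0$. It follows that
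the Hopf module $A^*$ of \eqref{eq:Dual} is an injective module with $A^*A=A^*$.
A simple Hopf module quotient of $A^*$ is isomorphic to $N$ and splits off as a
module. So $N$ is injective, and hence so is $A$. Therefore $A=eA^\#$ for an
idempotent $e\in A$. Since $A(1-e)A=0$, Lemma~\ref{lem:Basic}(iii) shows that
$e$ is an identity of $A$.

\emph{Case 3: $H$ is cocommutative.}
Let $\mathcal M\subseteq\End A$ be the algebra generated by left and right
multiplications and the operators $a\mapsto a_0\xi(a_1)$, $\xi\in H^*$.
It acts irreducibly, so its centralizer $Z$ is a division algebra and
$\mathcal M=\End_ZA$. As $A=A^2$ and $\zeta\eta(ab)=\zeta(a)\eta(b)=\eta\zeta(ab)$
for $\zeta,\eta\in Z$, the algebra $Z$ is a field. Embed it into the algebraic
closure $\bar\Bbbk$. Then $\mathcal M$ spans all endomorphisms of
$\bar A=A\otimes_Z\bar\Bbbk$, so $\bar A$ is a simple comodule algebra over the
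pointed Hopf algebra $H\otimes\bar\Bbbk$. By Case~2, $\bar A$ has an identity.
An identity is a solution of a system of linear equations over $Z$, so $A$ has
one too. Now $Z$ is the space of coinvariant central elements of $A$. Hence a
finite-dimensional Hopf module $M$ yields a Hopf module $M\otimes_Z\bar\Bbbk$
over $\bar A$. The latter is projective, and so is $M$.
\end{proof}

By a \emph{simple pair} $(A,V)$ we mean a unital finite-dimensional $H$-simple
comodule algebra $A$ and a nonzero finite-dimensional right $A$-module $V$.
Simple pairs $(A_1,V_1)$ and $(A_2,V_2)$ are \emph{Morita equivalent} if there
are nonzero finite-dimensional Hopf modules $W_i$ over $A_i$ such that
\[
(\End_{A_1}W_1,\ \Hom_{A_1}(W_1,V_1))\simeq(\End_{A_2}W_2,\ \Hom_{A_2}(W_2,V_2)),
\]
that is, there is an isomorphism of these comodule algebras and a compatible
isomorphism of the modules. This is equivariant Morita equivalence
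(cf.\ \cite{AM}) respecting the chosen modules.

\begin{thm}\label{thm:Pairs}
Suppose $H$ satisfies {\rm(U)} and {\rm(P)}, e.g., $H$ is weakly finite,
pointed, or cocommutative. Then:
\begin{itemize}
\item[(i)] every finite semisimple associative pseudo-algebra over $H$ is a
direct sum of simple ones;
\item[(ii)] the finite simple ones are exactly the algebras $\Cur_AV$, where
$(A,V)$ is a simple pair;
\item[(iii)] two simple pairs give isomorphic pseudo-algebras if and only if
they are Morita equivalent.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is contained in Theorem~\ref{thm:Criterion}.

(ii) Let $A$ be finite-dimensional and $H$-simple. It is unital by (U), and
$A^*$ is projective by (P). So $A$ is self-injective, and its projective
modules are injective. Let $0\ne p\in A$ and $V=pA$. Each $z\in\Diff A$ defines
$x_z\in\Cur_AV$ by $x_z(v)=pz\delta(v)$. Conversely, the image of any
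$x\in\Cur_AV$ lies in the finite-dimensional Hopf module $\gen{x(V)}$, which is
injective by (P). Hence $x$ extends to a module homomorphism
$A\to pA\otimes H$, i.e., $x=x_z$ for some $z$. We have
\[
x_z(p)=[z],\qquad (x_z*x_{z'})(p)=(pz)*[z']=[z]\star[z'].
\]
So $x\mapsto x(p)$ is an isomorphism $\Cur_A(pA)\to\Diff(A,p)$.
By Theorem~\ref{thm:Main}, every finite simple pseudo-algebra has the stated form.

Now let $(A,V)$ be any simple pair. Since $A$ is self-injective, $V$ is a
quotient and a submodule of some $A^n$. So $V$ is isomorphic to the image of a
matrix $0\neq p\in M_n(A)$, and $pM_n(A)$ is the module of rows $V^n$. Therefore
$\Cur_AV\simeq\Cur_{M_n(A)}V^n\simeq\Diff(M_n(A),p)$ is finite and simple.

(iii) Let $(A,V)$ be a simple pair, $W\ne0$ a finite-dimensional Hopf module,
$E=\End_AW$, and $F=\Hom_A(W,-)$. The module $W$ is projective. Its trace ideal
is a product of two costable blocks of $\End_A(A\oplus W)$, so it equals $A$.
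Thus $F$ is an equivalence from $A$-modules to $E$-modules. The map
\[
F(V)\otimes H\to F(V\otimes H),\qquad t\mapsto tu,
\]
is $E$-linear by \eqref{eq:Adjoint}. It is bijective: if $f\in F(V\otimes H)$
then $t=fu^{-1}$ is given by $t(w)=f(w_0)(1\otimes S(w_1))$, so
$t(wa)=t(w)(a\otimes1)$, i.e., $t\in F(V)\otimes H$. Hence $x\mapsto x^F$,
$x^F(q)=xqu^{-1}$, is an $H$-linear bijection $\Cur_AV\to\Cur_EF(V)$.
It is multiplicative because
\[
(x^F*y^F)(q)=x_{12}y_{13}\,q\,u_{13}^{-1}u_{12}^{-1}=(x*y)^F(q).
\]
So Morita equivalent pairs give isomorphic algebras.

Conversely, let $C$ be the graph of an isomorphism
$\Cur_{A_1}V_1\to\Cur_{A_2}V_2$. It is a finite simple subalgebra of $\Cur_AV$,
where $A=A_1\oplus A_2$ and $V=V_1\oplus V_2$. Take $W$, $P$, $Q$, $B$ from
Proposition~\ref{prop:Realization}. Then $W=W_1\oplus W_2$, where $W_i\ne0$ is
a Hopf module over $A_i$, and all $A$-linear maps are block-diagonal. Denote by
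$P_i$, $Q_i$, $B_i$ the projections of $P$, $Q$, $B$ to the $i$th block, and put
$E_i=\End_{A_i}W_i$.

By the proof of Theorem~\ref{thm:Criterion}, $B$ is a direct sum of $H$-simple
ideals. Two different summands $J$, $J'$ would give
$C\cdot C=C_J\cdot C_{J'}=0$. So $B$ is $H$-simple. Its ideal $\gen{PQ}$ is
nonzero by \eqref{eq:Product}. Hence $B=\gen{PQ}$, the projection $B\to E_i$ is
injective, and $\id_{W_i}\in B_i=\gen{P_iQ_i}$. The projection $Q\to Q_i$ is
injective as well. Indeed, if the $i$th block of $q\in Q$ vanishes then $quP=0$,
as $C$ is a graph, and $q$ annihilates $\gen{PV}=W$.

Let $u$ now be the coaction of $W_i$. For $q\in\Hom_{A_i}(W_i,V_i)$ and
$y\in P_i$, the element $quy$ lies in $\Cur_{A_i}V_i$, which is generated over
$H$ by $Q_iuP_i$. Multiplying on the right by $q'u^{-1}$, $q'\in Q_i$, we get
\[
q\,\delta(yq')\in Q_iB_i\otimes H=Q_i\otimes H .
\]
Thus $qB_i\subseteq Q_i$, and so $Q_i=\Hom_{A_i}(W_i,V_i)$. In particular,
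$Q_iE_i=Q_i$, and Lemma~\ref{lem:Gen} gives
$E_i=B_iE_i=\gen{P_iQ_iE_i}=B_i$. Therefore both pairs
$(E_i,\Hom_{A_i}(W_i,V_i))$ are isomorphic to $(B,Q)$.
\end{proof}

\section{Current algebras and graded conformal algebras}

From now on $\Bbbk$ is algebraically closed, of any characteristic.

\begin{exmp}\label{ex:Groups}
Let $H=\Bbbk[G]$ for a linear algebraic group $G$. A comodule algebra is an
algebra with a rational action of $G$. In a simple pair $(A,V)$ the radical of
$A$ is $G$-stable, so $A$ is a sum of copies of $M_d(\Bbbk)$ permuted
transitively by $G$. Thus a finite simple conformal algebra over $G$ is given by
a closed subgroup $K$ of finite index, a homomorphism $K\to\mathrm{PGL}_d$, and
the multiplicities of simple modules in $V$, indexed by $G/K$.

Such an algebra need not be free over $H$, even if $G$ is connected. For
$G=\mathrm{PGL}_2$, $A=M_2(\Bbbk)$, and $V=\Bbbk^2$, it is the module of sections
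of the nontrivial line bundle with fibres $\Bbbk g^{-1}\subset M_2(\Bbbk)$.
\end{exmp}

\begin{cor}\label{cor:Current}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $H=\Bbbk[G]$, where $G$ is connected and solvable;
\item[(b)] $H=\bigcup_{n\ge0}H_n$ is a filtered bialgebra, $H_0$ is the group
algebra of a torsion-free group $\Lambda$, and $\mathrm{gr}\,H$ has no nonzero
nilpotent homogeneous elements of positive degree.
\end{itemize}
Then every finite semisimple associative pseudo-algebra over $H$ is a direct sum
of algebras $\Cur M_n(\Bbbk)$.
\end{cor}

\begin{proof}
The Hopf algebra is commutative in (a) and pointed in (b) \cite[5.3.4]{Mo}.
By Theorem~\ref{thm:Pairs}, it is enough to find, for a simple pair $(A,V)$, a
finite-dimensional Hopf module $N$ with $\End_AN=\Bbbk$.

In (a) we have $A=M_d(\Bbbk)$ by Example~\ref{ex:Groups}. The Borel Fixed Point
Theorem provides a $G$-stable minimal right ideal $N$.

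In (b) take a simple Hopf module $N$ and put $E=\End_AN$. The subalgebra
$E'=\delta^{-1}(E\otimes H_0)$ is $\Lambda$-graded. The kernel of a homogeneous
element of $E'$ is a Hopf submodule, so nonzero homogeneous elements are
invertible. As $\dim E<\infty$, their degrees have finite order and hence are
trivial. So $E'$ is a division algebra, and $E'=\Bbbk$. Suppose
$b\in E\setminus E'$, and take the least $n$ with $\delta(b)\in E\otimes H_n$.
If $\xi\in H^*$ vanishes on $H_{n-1}$ then $b_0\xi(b_1)\in E'$. Therefore
$\delta(b)\in1\otimes h+E\otimes H_{n-1}$ with $h\in H_n\setminus H_{n-1}$.
It follows that $\delta(b^m)\notin E\otimes H_{mn-1}$ for all $m\ge1$, which is
impossible since $\dim E<\infty$.
\end{proof}

Case (b) covers torsion-free group algebras (cf.\ \cite{Gub}), enveloping
algebras of arbitrary Lie algebras in any characteristic, and quantized
enveloping algebras of complex semisimple Lie algebras at generic $q$.

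We turn to graded conformal algebras. Let $G$ be a group with a normal subgroup
$G^0$ which is a connected linear algebraic group, and suppose that conjugations
by elements of $G$ are algebraic automorphisms of $G^0$. The group
$\Gamma=G/G^0$ may be infinite; its identity is denoted by $e$. The cosets
$G_\gamma$, $\gamma\in\Gamma$, are affine varieties; put
$H_\gamma=\Bbbk[G_\gamma]$. A \emph{finite graded associative conformal algebra}
over $G^0$ is a sum $C=\bigoplus_\gamma C_\gamma$ of finitely generated
$H_\gamma$-modules, almost all zero, with associative
$(H_\alpha\otimes H_\beta)$-linear products
\[
C_\alpha\otimes C_\beta\to
(H_\alpha\otimes H_\beta)\otimes_{H_{\alpha\beta}}C_{\alpha\beta}.
\]
Coefficients, graded ideals, simplicity, and semisimplicity are defined as in
Section~2. A $\Gamma$-graded algebra $A$ gives the current algebra
$\Cur A=\bigoplus_\gamma A_\gamma\otimes H_\gamma$.

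If $G^0$ is abelian and $G$ is the extension defined by an action $\sigma$ and a
cocycle $\varphi$, these are the finite associative $(\Gamma,\sigma,\varphi)$-graded algebras of
\cite{Kol}. Namely, if $a\in C_\alpha$ and $a*b=\sum_i(h_i\otimes1)\otimes c_i$,
the $\lambda$-product of $a$ and $b$ is $\sum_ih_i(g^{-1})c_i$, where
$g=(\alpha^{-1},\lambda)$. This is the correspondence of \cite[Example~3]{Kol};
being componentwise, it does not require $\Gamma$ to be finite.

\begin{thm}\label{thm:Graded}
If $G^0$ is unipotent then every finite semisimple graded associative conformal
algebra $C$ over $G^0$ is a direct sum of simple ones, and each of these is the
current algebra of a finite-dimensional graded simple algebra.
\end{thm}

\begin{proof}
First, a standard counting argument (cf.\ \cite{CR}) shows:
\begin{equation}\label{eq:Counting}
\text{a graded one-sided ideal $L$ with nilpotent $L_e$ is zero.}
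\end{equation}
Indeed, let $L_e^t=0$ and let $C$ have $s$ nonzero components. If
$L_{\gamma_1}\cdots L_{\gamma_n}\ne0$ and $n>st$, then $t+1$ of the elements
$\gamma_1\cdots\gamma_i$ coincide. The product then has a segment contained in
$L_e^t=0$. So $L$ is nilpotent and generates a nilpotent ideal.

Applying \eqref{eq:Counting} to $I+I\cdot C$, where $I$ is a nilpotent ideal of
$C_e$, we see that $C_e$ is semisimple. By Corollary~\ref{cor:Current},
$C_e=\Cur A_e$ for a finite-dimensional semisimple algebra $A_e$.

For $g\in G_\gamma$ let $C(g)$ be the fibre of $C_\gamma$ at $g$. Specialization
gives associative products $C(g)\otimes C(h)\to C(gh)$. Let
$t_\lambda\in C(\lambda)$, $\lambda\in G^0$, be the values of $1\otimes1\in C_e$.
They commute with $C(1)=A_e$, and $t_\lambda t_\mu=t_{\lambda\mu}$.
Specializing only one variable at $1$, we get left and right actions of $A_e$ on
$C$. The kernel of the left (right) action of the idempotent $t_1$ is a graded
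right (left) ideal with zero $e$-component. By \eqref{eq:Counting}, $t_1$ acts
identically on both sides. So all $t_\lambda$ are invertible.

Fix $g\in G_\gamma$ and specialize the second variable at $g$. We obtain a module
map $C(g)\otimes H_\gamma\to C_\gamma$ which sends $c$ to a section with values
$\lambda g\mapsto t_\lambda c$. It is bijective on all fibres, its source is free,
and $H_\gamma$ is reduced. Hence it is an isomorphism. Thus
$C_\gamma=A_\gamma\otimes H_\gamma$, where
\[
A_\gamma=\{a\in C_\gamma\mid a(\lambda g)=t_\lambda a(g)
\text{ for all }\lambda\in G^0,\ g\in G_\gamma\}.
\]

Put $N(g)=\{c\in C(g)\mid cC(g^{-1})=0\}$. Then $N(\lambda g)=t_\lambda N(g)$ and
$N(g)C(h)\subseteq N(gh)$. So these spaces are the fibres of a graded right
ideal with zero $e$-component, and $N(g)=0$ by \eqref{eq:Counting}.
Write the identity of $A_e$ as a sum of primitive orthogonal idempotents $f_i$.
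If $0\ne c\in f_iC(g)f_j$ then $cC(g^{-1})$ is the minimal right ideal $f_iA_e$,
so $cd=f_i$ for some $d\in f_jC(g^{-1})f_i$. The nonzero idempotent
$dc\in\Bbbk f_j$ equals $f_j$. For any $c'\in f_iC(g)f_j$ we get
$c'=(c'd)c\in\Bbbk c$. Hence $\dim f_iC(g)f_j\le1$.

The operators $c\mapsto t_\lambda c\,t_{g^{-1}\lambda g}^{-1}$ form a rational
representation of $G^0$ on $C(g)$ preserving each $f_iC(g)f_j$. A unipotent
group has no nontrivial characters, so this representation is trivial.
Consequently, for $a\in A_\alpha$, $b\in A_\beta$, $g\in G_\alpha$, $h\in G_\beta$,
\[
a(g\lambda)\,b(\lambda^{-1}h)
=t_{g\lambda g^{-1}}\,a(g)\,t_\lambda^{-1}\,b(h)=a(g)b(h).
\]
So $a(g)b(h)$ depends only on $gh$ and defines an element
$ab\in A_{\alpha\beta}$. This means that $C=\Cur A$ for the finite-dimensional
graded algebra $A=\bigoplus_\gamma A_\gamma$.

Taking the coefficients of $z*(1\otimes1)$, we see that each graded ideal of $C$
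has the form $\Cur I$ for a graded ideal $I$ of $A$. Let $f$ be the identity of
$I_e$. The graded one-sided ideals $(1-f)I$ and $I(1-f)$ have zero
$e$-components, so they vanish by \eqref{eq:Counting}. Thus every graded ideal
of $A$ has an identity and is a direct summand. Therefore $A$ is a direct sum of
graded simple algebras, and their current algebras are simple.
\end{proof}

For $G^0=\mathbb A^1$ and $\mathrm{char}\,\Bbbk=0$, Theorem~\ref{thm:Graded} is
the classification obtained in \cite{Kol}.

\end{document}
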